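\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\cB{\mathcal{B}}
\def\eps{\varepsilon}
\def\conv{\operatorname{conv}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\reg{\operatorname{reg}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{\bf Convex $n$-Fold Integer Maximization with Unary\\
Right-Hand Sides is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the maximization of a convex function of $d$ linear forms over an
$n$-fold system,
$$\max\,\{c(w_1x,\dots,w_dx):\ A^{(n)}x=b,\ x\in\N^{nt}\}\ .$$
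For fixed $d$ and $A$ this takes polynomial time, but the degree of the known
polynomial grows with the Graver complexity of $A$. We prove that, when $b$ is
given in unary, the degree is $O(d)$ for every $A$. The weights $w_i$ are in
binary and $c$ is accessed only through comparisons. Behind the algorithm is a
bound, also of degree $O(d)$, on the number of vertices of a $d$-dimensional
projection of the integer hull. Its degree is optimal up to an absolute
constant factor. Multiway transportation, packing and partitioning problems are
thereby solved with exponents that depend only on the number of objectives.

\vskip.2cm\noindent
{\em keywords:} $n$-fold integer programming, Graver complexity, convex
maximization, parametric optimization, multi-objective optimization,
fixed-parameter tractability, transportation polytope.
\end{abstract}

\section{Introduction}

Graver bases led to polynomial time algorithms for block-structured integer
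programs with many variables. In the first of these algorithms the degree of the
polynomial depended on the blocks, and was very large. For linear objectives
this dependence was later moved from the exponent to the constant factor, a step
on which most of the subsequent theory and its applications rest. Here we take
the same step for convex maximization, when the variables are polynomially bounded.

Let $A$ be an $(r+s)\times t$ integer matrix, made of an $r\times t$ block $A_1$
and an $s\times t$ block $A_2$. The {\em $n$-fold system} $A^{(n)}x=b$ in the
{\em bricks} $x^1,\dots,x^n\in\N^t$ consists of the equations
$A_1(x^1+\dots+x^n)=b^0$ and $A_2x^k=b^k$ for $k=1,\dots,n$.

\vskip.2cm\noindent
{\bf Convex $n$-Fold Maximization.} The input is $n$, vectors
$w_1,\dots,w_d\in\Z^{nt}$ and $b\in\Z^{r+ns}$, and an oracle comparing the
values of a convex function $c:\R^d\to\R$. The problem is
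$$\max\,\{c(w_1x,\dots,w_dx):\ A^{(n)}x=b,\ x\in\N^{nt}\}\ .$$
As in \cite{DHORW}, an algorithm {\em solves} it if it finds an optimal point,
or reports that there is no feasible point, or reports that the linear relaxation
is an unbounded polyhedron. The maximum is attained at a vertex of
$$Q\ :=\ \conv\{(w_1x,\dots,w_dx):\ A^{(n)}x=b,\ x\in\N^{nt}\}\ \subset\ \R^d\ ,$$
so the basic question is how many vertices $Q$ can have.

De Loera, Hemmecke, Onn, Rothblum and Weismantel \cite{DHORW} solved the problem
in polynomial time for fixed $d$ and $A$, building on \cite{DHOW,OR}. They bound
the number of vertices of $Q$ by that of a zonotope generated by the projected
Graver basis of $A^{(n)}$. This gives a running time of about $n^{d\,g(A)}$, where
$g(A)$ is the Graver complexity of $A$. For $3\times m\times n$ tables, $g(A)$ is
already $\Omega(2^m)$ \cite{BO}. Hemmecke, Onn and Romanchuk \cite{HOR} then
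solved the linear problem in time cubic in $n$ for every fixed $A$. Such
{\em fixed-parameter} algorithms now exist for separable convex minimization and
for much wider classes of matrices \cite{EHKKLO,KLO}, and for linear $4$-block
programs \cite{JOW,KLL}. Nonlinear functions of a few linear forms have been
treated more efficiently when the weights $w_i$ are small \cite{DLRV,ORoz}. For
general weights we know of no earlier bound, on the running time or on the number
of vertices of $Q$, with an exponent independent of $A$, even for $0/1$ variables.

The difficulty is that the optimal solution of a linear objective $\sum\lambda_iw_i$
changes by exchanges that involve up to $g(A)$ bricks, and there may be
$n^{g(A)}$ of these. Our key lemma says that it is enough to control the exchanges
between {\em two} bricks. It is stated in the following setting.

Fix a finite set $S\subset\Z^r$. A {\em choice system} with $m$ parameters has
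items $k=1,\dots,n$, a nonempty set $S_k\subseteq S$ of {\em options} for each item,
a target $b\in\R^r$, a convex set $\Omega\subseteq\R^m$, and an affine
{\em payoff} $f_{k,a}:\R^m\to\R$ for each $a\in S_k$. A {\em selection} picks one
option for each item so that the chosen options sum to $b$. For items $j\ne k$ and
options $a\neq a'$ in $S_j\cap S_k$, the corresponding {\em swap function} is
$$e\ :=\ f_{j,a}-f_{j,a'}+f_{k,a'}-f_{k,a}\ .$$
The system is {\em $\rho$-flat} if no swap function has a zero in $\Omega$ and each
of them satisfies
$$|e(\tau)-e(\tau')|\ \le\ \rho\,|e(\tau'')|\qquad\text{for all }\tau,\tau',\tau''\in\Omega\ .$$

\begin{lemma}\label{Key}
For every $S$, $m$ and $\eps>0$ there are $\rho>0$ and $K$ such that, in every
$\rho$-flat choice system with $n$ items and $m$ parameters, at most
$Kn^{2m+\eps}$ selections have maximum total payoff for some $\tau\in\Omega$.
\end{lemma}

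The exponent involves neither $S$ nor the number $r$ of equations. From this lemma
we derive our main theorem. In it, $L\geq1$ is the largest binary length of an
entry of $w_1,\dots,w_d$.

\begin{theorem}\label{Main}
There is an absolute constant $\kappa$ such that the following hold for every
fixed $d$ and every fixed $(r+s)\times t$ integer matrix $A$.
\begin{enumerate}
\item Convex $n$-fold maximization is solvable in oracle-time
$O\big(((n+\|b\|_1)L)^{\kappa d}\big)$. If an integer $U\ge1$ bounding all entries
of all feasible points is given, it is solvable in oracle-time $O((nUL)^{\kappa d})$.
\item For any such $U$, the polytope $Q$ has $O((nU)^{4d-3}L^{d-1})$ vertices. It has
$O((nU)^{d^2+3d})$ vertices regardless of the size of the weights.
\end{enumerate}
The matrix $A$ affects only the constant factors.
\end{theorem}

The main application in \cite{DHORW} now takes the following form.

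\begin{corollary}\label{Threeway}
For fixed $d,p,q$, a convex function of $d$ linear forms can be maximized over the
nonnegative integer $p\times q\times n$ tables with given line-sums, each at most $U$,
in oracle-time $O((nUL)^{\kappa d})$. The exponent is independent of $p$ and $q$.
\end{corollary}

Two known examples show what can be expected of the vertex bound. First, its
exponent must grow linearly in $d$: a projection of the cube $[0,1]^n$ can have
$\Theta(n^{d-1})$ vertices, with $L=O(\log n)$. Second, $U$ cannot be replaced by
$\log U$. R\"orig, Witte and Ziegler \cite[Section 4]{RWZ} construct zonotopes in
$\R^{r+2}$ with $O(n)$ generators and a planar section with $\Omega(n^{r+1})$
vertices. After the variables are rescaled, the $r$ equations of the section have
coefficients $0,\pm1$, and the example is an $n$-fold system with $A$ fixed,
$U=O(n^r)$ and $L=O(\log n)$. We do not claim that the factor $4$ in our exponent
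is optimal. The constant factors are computable from $A$ and $d$ but are enormous.

Section \ref{Proofs} contains the proofs, first of Lemma \ref{Key} and then of
Theorem \ref{Main}. Section \ref{Applications} treats multiway transportation
(\ref{App1}), packing (\ref{App2}), and partitioning and parametric $0/1$
programming (\ref{App3}).

\section{Proofs}\label{Proofs}

We begin with an outline. We pass to the linear relaxation of a flat choice system
and measure the distance between two solutions by the number of items on which they
differ. We then count the optimal solutions scale by scale, grouping them into
clusters. If a cluster makes little use of some set of options, then it is close to
the optimal solutions of a simpler system, and induction applies. Otherwise the
mean of the cluster can be moved a long way in all directions without losing
feasibility. By flatness, the objective is then nearly a linear function of a
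bounded number of counts. From this we deduce that a few affine subspaces of the
parameter space meet all clusters of this second kind (Lemma \ref{Piercing}), which
allows induction on $m$. Each dimension removed costs $2$ in the exponent. To obtain
Theorem \ref{Main}, we split the bricks into items and cover the space of linear
objectives by flat cells.

We now fix notation. Put $q:=|S|^2$, and let $|\cdot|$ be the Euclidean norm. A
{\em point} is a vector $x=(x_{k,a})\ge0$, indexed by $a\in S_k$, with
$\sum_ax_{k,a}=1$ for every $k$. Write $\Gamma x:=\sum x_{k,a}a$ and
$f(\tau)x:=\sum f_{k,a}(\tau)x_{k,a}$. A point is {\em feasible} if $\Gamma x=b$, so
the selections are the feasible integer points. A feasible point is {\em optimal at
$\tau$} if it maximizes $f(\tau)x$ among the feasible points. Let $\cX$ be the set of
points that are optimal at some $\tau\in\Omega$, and fix one such parameter $\tau(x)$
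for each $x\in\cX$. Let $\cZ$ be the set of selections that are best among the
selections for some $\tau\in\Omega$. Let $\dist(x,x')$ be the number of items on
which $x$ and $x'$ differ. A set is {\em $\delta$-separated} if its points are at
mutual distance at least $\delta$.

Given $\tau\in\Omega$ and prices $\pi\in\R^r$, the {\em best options} of item $k$ are
those maximizing $f_{k,a}(\tau)-\pi a$. The item is {\em tied} if it has more than
one. A point is {\em efficient at $\tau$} if, for some $\pi$, it uses only best
options. By linear programming duality, optimal points are efficient.

Our first lemma collects some exchange arguments. Part (vi) is a proximity
statement of a familiar kind, see \cite{EW}.

\begin{lemma}\label{Local}
There is a constant $C=C(S)\ge5q$ such that the following hold in every $\rho$-flat
system, for every $\Delta\ge1$.
\begin{enumerate}
\item[(i)] For any $\tau\in\Omega$ and $\pi$, at most $q$ items are tied. So an
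efficient point has at most $q$ fractional items.
\item[(ii)] If $x,x'$ are efficient at the same $\tau$, then
$\dist(x,x')\le C(1+|\Gamma x-\Gamma x'|)$.
\item[(iii)] For $x^0\in\cX\cup\cZ$ there is a set $J(x^0,\Delta)$ of at most
$2q\Delta$ items outside which $x^0$ is integral and agrees with every
$x\in\cX\cup\cZ$ within distance $\Delta$ of $x^0$.
\item[(iv)] If $C\le\delta\le\Delta$, a $\delta$-separated subset of $\cX$ within
distance $\Delta$ of some $x^0\in\cX$ has at most $(C\Delta/\delta)^q$ points.
\item[(v)] If $x^1,\dots,x^l\in\cX$ are within distance $\Delta$ of $x^0\in\cX$, then
every point that is optimal at some $\tau\in\conv\{\tau(x^1),\dots,\tau(x^l)\}$ is
within distance $C\Delta$ of $x^0$.
\item[(vi)] An optimal point and a best selection at the same $\tau\in\Omega$ are
within distance $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Swap functions have constant sign on $\Omega$. Hence, for each pair $(a,a')$, the
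items having both options are strictly ordered by decreasing
$f_{k,a'}(\tau)-f_{k,a}(\tau)$, in a way independent of $\tau$. Call this the
$(a,a')$-order. At most one item can be tied between $a$ and $a'$, which proves (i).

(ii) Let $\pi,\pi'$ be the prices, and set aside the at most $2q$ items tied for
either. If another item takes $a$ in $x$ and $a'\ne a$ in $x'$, then
$(\pi-\pi')(a'-a)>0$. So the differences $a'-a$ that occur form a set whose convex
hull misses the origin. There are finitely many such sets, so this hull is at
distance at least a positive constant from the origin. The differences sum to
$\Gamma x'-\Gamma x$ up to a bounded error, and the bound on their number follows.

(iii) Let $J$ contain the fractional items of $x^0$ and, for each $(a,a')$, the first
$\lfloor\Delta\rfloor$ items with $x^0_{k,a}=1$ in the $(a,a')$-order (all of them, if
there are fewer). Suppose that $k\notin J$ has $x^0_{k,a}=1$ and $x_{k,a'}>0$ with
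$a'\neq a$. Fewer than $\lfloor\Delta\rfloor$ other items differ, so some item $j$
preceding $k$ has $x_{j,a}=1$. Move the amount $x_{k,a'}$ from $a'$ to $a$ in item
$k$, and from $a$ to $a'$ in item $j$. This preserves feasibility and integrality and
improves $x$ for all $\tau\in\Omega$, a contradiction.

(iv) Choose prices for each point $x$ of the set. For each $(a,a')$ record the number
of items of $J(x^0,\Delta)$ that strictly prefer $a'$ to $a$ at $\tau(x)$ and these
prices. These items form an initial segment of the $(a,a')$-order on $J$. So the
distance of two points is at most $2q$ plus the $\ell_1$-distance of their records.
The records lie in $[0,2q\Delta]^q$, and since $\delta\geq5q$ no two lie in a common
cube of side $\delta/2q$.

(v) Average the prices of the $x^i$ with the coefficients that give $\tau$. Outside
$J(x^0,\Delta)$ the option of $x^0$ is best for each $i$, hence also for the
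averages. So some point efficient at $\tau$ agrees with $x^0$ outside $J(x^0,\Delta)$.
Its image under $\Gamma$ is within $O(\Delta)$ of $b$. Now apply (ii).

(vi) Take prices for the optimal point $x$. Consider the multiset of differences
$a'-a$ over the untied items that take $a$ in $x$ and $a'\ne a$ in the selection. Its
sum is an integer vector of bounded norm. No nonempty part of it sums to zero, since
reverting those items would improve the selection. Two such multisets with the same
sum are incomparable under inclusion, so by Dickson's lemma only finitely many can
occur for a given $S$.
\end{proof}

Next we study clusters. Assume for now that every item has at least two options. A
{\em pattern} is an inclusion-maximal set among the $S_k$. A {\em cluster} is a finite
nonempty set $B\subseteq\cX$. Let $\bar x_B$ be its mean, and put
$$\mu_k\ :=\ \min_{a\in S_k}(\bar x_B)_{k,a}\ ,\qquad \mu_P\ :=\ \sum_{k:\,S_k=P}\mu_k\ .$$
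The cluster is {\em $\gamma$-full} if $\mu_P\ge\gamma$ for every pattern $P$.

The {\em regret} $\reg(x,\tau)\geq0$ of a feasible point is the optimal value at $\tau$
minus $f(\tau)x$. Put $g_B(\tau):=\reg(\bar x_B,\tau)$. Let $\alpha_B$ be the least
value of $g_B$ on $\tau(B):=\{\tau(x):x\in B\}$, and let it be attained at $\tau_B$.
If $B$ is $\gamma$-full and $\gamma>q$, then $\bar x_B$ has more than $q$ fractional
items, so $\alpha_B>0$ by Lemma \ref{Local}(i).

Fix $\gamma>q$, and choose a pattern $P(k)\supseteq S_k$ for every item. Let $\R^D$ have
one coordinate for each pair $(P,a)$ with $P$ a pattern and $a\in P$, so that
$D\le|S|2^{|S|}$. Define a linear map $y$ into $\R^D$, and a subspace $V$, by
$$y(x)_{P,a}:=\frac1\gamma\sum_{k:\,P(k)=P}x_{k,a}\ ,\qquad
V:=\Big\{v:\ \sum_av_{P,a}=0\ \text{ for all }P,\ \ \sum_{P,a}v_{P,a}\,a=0\Big\}\ ,$$
where $x_{k,a}:=0$ for $a\notin S_k$. Then $y(x)-y(x')\in V$ for feasible $x,x'$. Put
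$\bar y_B:=y(\bar x_B)$. A $\gamma$-full cluster gives a right inverse $\Lambda_B$ of $y$:
$$(\Lambda_Bv)_{k,a}:=\gamma\,\frac{\mu_k}{\mu_P}\,v_{P,a}\quad\text{if $S_k=P$ is a pattern},
\qquad(\Lambda_Bv)_{k,a}:=0\quad\text{otherwise}.$$
For $v\in V$ with $|v|\le1$, the points $\bar x_B\pm\Lambda_Bv$ are feasible. Define an
affine map $\phi_B:\R^m\to V$ by $\ip{\phi_B(\tau)}{v}=f(\tau)\Lambda_Bv$ for $v\in V$, and put
$$h_B(\tau):=(\phi_B(\tau),\alpha_B)\in V\oplus\R\ ,\qquad \hat h_B(\tau):=h_B(\tau)/|h_B(\tau)|\ .$$

In the next two lemmas we are given $R\geq1$, a set $J$ of at most $R\gamma$ items, and
an option for each item outside $J$. A feasible point is {\em admissible} if it takes
these options outside $J$, and a cluster is admissible if all its members are. For
admissible points, $|y(x)-y(x')|\le2R$. If $B$ is admissible, so are the points
$\bar x_B\pm\Lambda_Bv$ above.

\begin{lemma}\label{Estimates}
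Let $B,B'$ be admissible $\gamma$-full clusters in a $\rho$-flat system, let $x$ be
admissible, and let $\tau,\tau'\in\Omega$. Then
\begin{gather}
|\phi_B(\tau)|\ \le\ g_B(\tau)\ ,\label{E1}\\
\big|(f(\tau)-f(\tau'))(x-\bar x_B)-\ip{\phi_B(\tau)-\phi_B(\tau')}{y(x)-\bar y_B}\big|
\ \le\ \rho\,\big(\reg(x,\tau_B)+2R\alpha_B\big)\ ,\label{E2}\\
\big|(\phi_{B'}(\tau)-\phi_{B'}(\tau'))-(\phi_B(\tau)-\phi_B(\tau'))\big|
\ \le\ \rho\,\big(g_{B'}(\tau_B)+2R\alpha_B\big)\ .\label{E3}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{E1} holds because $\bar x_B+\Lambda_Bv$ is feasible for every unit
vector $v\in V$.

The left side of \eqref{E2} is $|(f(\tau)-f(\tau'))\xi|$, where
$\xi:=(x-\bar x_B)-\Lambda_B\,y(x-\bar x_B)$. Write $\bar x:=\bar x_B$, and let
${\bf 1}_{k,a}$ denote the unit vectors. We have
$x-\bar x=\sum_{k\in J}\sum_{a\ne a'}\bar x_{k,a}x_{k,a'}({\bf 1}_{k,a'}-{\bf 1}_{k,a})$,
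and therefore
$$\xi\ =\ \sum_{k\in J}\ \sum_{a\ne a'}\ \sum_{j:\,S_j=P(k)}
\bar x_{k,a}\,x_{k,a'}\,\frac{\mu_j}{\mu_{P(k)}}\,
({\bf 1}_{k,a'}-{\bf 1}_{k,a}-{\bf 1}_{j,a'}+{\bf 1}_{j,a})\ .$$
The payoff of each bracket is a swap function $e$, or zero if $j=k$. By flatness it
changes by at most $\rho|e(\tau_B)|$ between $\tau$ and $\tau'$. Take optimal dual
prices at $\tau_B$, and let $\ell_{k,a}\ge0$ be the amount by which option $a$ falls
short of the best option of item $k$. Then $\reg(x',\tau_B)=\sum x'_{k,a}\ell_{k,a}$
for every feasible $x'$, and
$$|e(\tau_B)|\ \le\ \ell_{k,a'}+\ell_{k,a}+(\ell_{j,a'}+\ell_{j,a})\ .$$
Sum this with the coefficients in $\xi$. The first term contributes at most
$\reg(x,\tau_B)$ and the second at most $\alpha_B$. Since
$\sum_j\mu_j(\ell_{j,a'}+\ell_{j,a})\le\alpha_B$, the third contributes at most
$|J|\alpha_B/\gamma\le R\alpha_B$. This proves \eqref{E2}.

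For \eqref{E3}, apply \eqref{E2} to the two points $\bar x_{B'}\pm\Lambda_{B'}v$, with
$v\in V$ a unit vector, and halve the difference. Their mean regret at $\tau_B$ is
$g_{B'}(\tau_B)$.
\end{proof}

We can now show that full clusters are met by few subspaces. The {\em volume} of $p$
vectors means the $p$-dimensional volume of the parallelotope they span.

\begin{lemma}\label{Piercing}
For all $S$, $m\ge1$ and $\eta>0$ there is a constant $K$, and for all $R\ge1$ there is
$\rho=\rho(S,m,\eta,R)\in(0,1)$, with the following property. Let $\cB$ be a finite
family of admissible $\gamma$-full clusters in a $\rho$-flat system with $m$ parameters,
and let $1\le p\le m+1$. Suppose that for every $B\in\cB$ there is a set
$T_B\subseteq\Omega$ of $p$ parameters such that
\begin{enumerate}
\item[(a)] the vectors $\hat h_B(\tau)$, $\tau\in T_B$, have volume at least $\eta$;
\item[(b)] their span $W_B$ is within $\rho$ of $\hat h_B(\tau)$ for every
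$\tau\in\tau(B')$ and every $B'\in\cB$.
\end{enumerate}
Put $j:=\max\{1,p-2\}$. Then there are at most $KR^{2j}$ affine subspaces of
codimension $j$ in $\R^m$ such that $\conv(T_B\cup\tau(B))$ meets one of them for every
$B\in\cB$.
\end{lemma}

\begin{proof}
Throughout, $\rho$ is sufficiently small in terms of $S,m,\eta,R$, whereas the constants
in $O(\cdot)$ depend only on $S,m,\eta$. Say that a subspace {\em pierces} $B$ if it
meets $\conv(T_B\cup\tau(B))$.

Let $\cB'\subseteq\cB$ be nonempty, and choose $B_0\in\cB'$ with $\alpha_{B_0}$
smallest. Use the subscript $0$ for $B_0$, and put
$\psi(\tau):=\phi_0(\tau)-\phi_0(\tau_0)$.

\vskip.2cm\noindent{\em Claim.} There are $O(R)$ hyperplanes if $p\le2$, and $O(1)$
affine subspaces of codimension $p-2$ if $p\ge3$, such that every $B\in\cB'$ is either
pierced by one of them or has a {\em witness} $\tau^*_B\in\tau(B)$ satisfying
\begin{equation}\label{Witness}
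\ip{\psi(\tau_B^*)}{\bar y_B-\bar y_0}\ \ge\ \tfrac14|\psi(\tau^*_B)|\ ,\qquad
\max\{g_B(\tau_0),\alpha_B\}\ \le\ 5R\,|\psi(\tau^*_B)|\ .
\end{equation}

To prove the claim we need two inequalities. For admissible $x$ and $\tau\in\Omega$,
$$(f(\tau)-f(\tau_0))(x-\bar x_0)\ =\ g_0(\tau)-\reg(x,\tau)+\reg(x,\tau_0)-\alpha_0\ ,$$
and $g_0(\tau)\ge|\psi(\tau)|-\alpha_0$ by \eqref{E1}. So \eqref{E2} and $2\rho R\le1$ give
\begin{equation}\label{E4}
|\psi(\tau)|+\tfrac12\reg(x,\tau_0)\ \le\ \ip{\psi(\tau)}{y(x)-\bar y_0}+\reg(x,\tau)+3\alpha_0\ .
\end{equation}
Next, $\alpha_B$ is at most the mean over $x\in B$ of
$g_B(\tau(x))=f(\tau(x))(x-\bar x_B)$, which equals the mean of
$(f(\tau(x))-f(\tau_B))(x-\bar x_B)$. Apply \eqref{E2} for the cluster $B_0$ to $x$ and
to $\bar x_B$, subtract, and average. This gives
\begin{equation}\label{E5}
\alpha_B\ \le\ 2R\diam\psi(\tau(B))+\rho\,\big(2g_B(\tau_0)+4R\alpha_0\big)\ .
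\end{equation}

\noindent{\em The case $p\le2$.} Put $E:=\lceil8R\sqrt D\,\rceil$. Take the zero sets of
the nonconstant functions among
$$\psi_i-\tfrac lE\,\alpha_0\quad(|l|\le7E)\ ,\qquad\psi_i-\tfrac lE\,\psi_{i'}\quad(|l|\le E)\ ,$$
where $l$ is an integer and $i,i'$ are coordinates of $\R^D$. Suppose $B$ is not pierced.
Then each of these functions has constant sign on $\tau(B)$. Let $\tau^*_B$ maximize
$|\psi|$ on $\tau(B)$, and put $\psi^*:=\psi(\tau^*_B)$. Averaging \eqref{E4} over
$x\in B$, with $\tau=\tau(x)$, we get $g_B(\tau_0)\le4R|\psi^*|+6\alpha_0$.

Suppose that $|\psi|\le6\alpha_0$ somewhere on $\tau(B)$. Then the first group of
functions shows that $\diam\psi(\tau(B))\le\alpha_0/8R$. Hence $|\psi^*|\le7\alpha_0$, and
\eqref{E5} gives $\alpha_B\le\alpha_0/4+72\rho R\alpha_0<\alpha_0$, contrary to the choice
of $B_0$. So $|\psi|>6\alpha_0$ on $\tau(B)$, and \eqref{E4} gives
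$$\ip{\psi(\tau(x))/|\psi(\tau(x))|}{y(x)-\bar y_0}\ \ge\ \tfrac12\qquad\text{for all }x\in B\ .$$
By the second group of functions, one coordinate of $\psi$ has constant sign and largest
absolute value throughout $\tau(B)$, and the ratios of the other coordinates to it vary by
at most $1/E$. So $\psi/|\psi|$ varies by at most $1/8R$ on $\tau(B)$. Replacing it by
$\psi^*/|\psi^*|$ and averaging gives the first part of \eqref{Witness}. Also
$g_B(\tau_0)\le5R|\psi^*|$, and \eqref{E5} gives
$\alpha_B\le(4+11\rho)R|\psi^*|\leq5R|\psi^*|$.

\vskip.2cm\noindent{\em The case $p\ge3$.} By \eqref{E4} with $x=\bar x_B$ and $\tau=\tau_B$,
$$|\psi(\tau_B)|+\tfrac12g_B(\tau_0)\ \le\ \ip{\psi(\tau_B)}{\bar y_B-\bar y_0}+4\alpha_B\ .$$
If $|\psi(\tau_B)|\ge8\alpha_B$, this shows that $\tau_B$ is a witness. Otherwise it gives
$g_B(\tau_0)\le40R\alpha_B$, and we shall pierce $B$. The vector
$v:=(\psi(\tau_B)-\phi_B(\tau_B))/\alpha_B$ has norm at most $9$. Let $G:V\oplus\R\to V$ be
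the linear map $G(u,\alpha):=u+\alpha v$. By \eqref{E3},
$$|\psi(\tau)-Gh_B(\tau)|\ \le\ 42\rho R\,\alpha_B\ \le\ 42\rho R\,|h_B(\tau)|
\qquad\text{for all }\tau\in\Omega\ .$$
Let $H$ and $Z$ be the matrices with columns $\hat h_B(\tau)$ and $\psi(\tau)/|h_B(\tau)|$,
for $\tau\in T_B$. Then $\|Z-GH\|\le42\rho R\sqrt p$, and the columns of $Z$ have norm at
most $11$. By (a), all singular values of $H$ are at least $\eta p^{-p/2}$. On the
$(p-1)$-dimensional space of those $\theta\in\R^p$ with $H\theta\in V\oplus0$, we have
$|GH\theta|=|H\theta|$, and hence $|Z\theta|\ge\frac12\eta p^{-p/2}|\theta|$. By the
Cauchy--Binet formula and the bound on the columns, some $p-1$ rows of $Z$ form a matrix
$Z'$ whose $p-1$ singular values are all at least a constant $\sigma=\sigma(S,m,\eta)>0$.

Thus $Z'[0,1]^p$ contains a ball of radius $\sigma/2$ and lies within $11p$ of the origin.
So it contains a point $z$ of a finite set $N\subset\R^{p-1}\setminus\{0\}$ that depends
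only on $\sigma$ and $p$. Let $\psi':\R^m\to\R^{p-1}$ consist of the same $p-1$ coordinates
of $\psi$. It is affine, vanishes at $\tau_0$, and its values span $\R^{p-1}$, so it is onto.
Therefore $\{\tau:\psi'(\tau)\in\R z\}$ is an affine subspace of codimension $p-2$. It meets
$\conv T_B$, because $z\neq0$ is a nonnegative combination of the $\psi'(\tau)$ with
$\tau\in T_B$. There are $O(1)$ choices of the coordinates and of $z$. The claim is proved.

\vskip.2cm
We apply the claim along a tree. A node at depth $i$ consists of a nonempty family
$\cB'\subseteq\cB$ and unit vectors $u_1,\dots,u_i\in V$ such that:
\begin{enumerate}
\item[(N1)] each $u_l$ is at distance at least $1/16R$ from the span of $u_1,\dots,u_{l-1}$;
\item[(N2)] each $(u_l,0)$ is within $37R^2\rho$ of $W_B$, for every $B\in\cB'$;
\item[(N3)] for each vector $o_l$ of the Gram--Schmidt orthonormalization of $u_1,\dots,u_i$,
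the numbers $\ip{o_l}{\bar y_B}$, $B\in\cB'$, lie in an interval of length $1/8p$.
\end{enumerate}
The root is $\cB$, with no vectors. At a node of depth $i\le p-1$, output the subspaces of
the claim and discard the clusters they pierce. If clusters survive, let $B^*$ be a survivor
whose witness $\tau^*$ has the largest value of $|\psi|$. Put $\psi^*:=\psi(\tau^*)$, which is
nonzero by \eqref{Witness}, and $u_{i+1}:=\psi^*/|\psi^*|$.

We have $\ip{u_{i+1}}{\bar y_{B^*}-\bar y_0}\ge1/4$. By (N3), the component of $u_{i+1}$ in
the span of the earlier vectors contributes at most $1/8$ to this. Since
$|\bar y_{B^*}-\bar y_0|\le2R$, condition (N1) holds for $u_{i+1}$.

For every survivor $B$ we have $g_B(\tau_0)\le5R|\psi^*|$ and
$\alpha_0\le\alpha_B\le5R|\psi^*|$. So by \eqref{E3}, the vector $h_B(\tau^*)-h_B(\tau_0)$ is
within $15R^2\rho|\psi^*|$ of $(\psi^*,0)$. By \eqref{E1}, $|h_B(\tau_0)|\le10R|\psi^*|$, and
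hence $|h_B(\tau^*)|\le12R|\psi^*|$. Hypothesis (b), applied at $\tau_0$ and at $\tau^*$, now
gives (N2) for $u_{i+1}$ and all survivors.

It follows that there are no survivors at depth $p-1$. Indeed, if $B$ survived, the $p+1$ unit
vectors $(u_1,0),\dots,(u_p,0),\hat h_B(\tau_B)$ would all be within $37R^2\rho$ of the
$p$-dimensional space $W_B$. Their volume would be at most $37(p+1)R^2\rho$. But the last
coordinate of $\hat h_B(\tau_B)$ is at least $1/\sqrt2$ by \eqref{E1}, so by (N1) their volume
is at least $(16R)^{-p}/\sqrt2$. This is impossible for small $\rho$.

At smaller depths, split the survivors into at most $16pR+1$ classes according to
$\ip{o_{i+1}}{\bar y_B}$, so that (N3) holds. These classes are the children of the node. The
tree has $O(R^{p-1})$ nodes, and every cluster is pierced at one of them. The number of
subspaces is $O(R^p)$ if $p\le2$ and $O(R^{p-1})$ if $p\ge3$. In both cases it is $O(R^{2j})$.
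\end{proof}

The induction is carried out on the following scale-free form of Lemma \ref{Key}.

\begin{lemma}\label{Packing}
For every $S$, $m$ and $\eps>0$ there are $\rho>0$, $K$ and $\delta_0$ such that, in every
$\rho$-flat system with $m$ parameters and for all $\Delta\ge\delta\ge\delta_0$, every
$\delta$-separated set $Y\subseteq\cX$ of diameter at most $\Delta$ has
$|Y|\le K(\Delta/\delta)^{2m+\eps}$.
\end{lemma}

\begin{proof}
Let the {\em height} of a system be the number of subsets of $S$ that have at least two
elements and are contained in some $S_k$. It is at most $2^{|S|}$. We use induction on $m$
and, for given $m$, on the height, proving the statement for all $\eps$ at each stage. We
always take $\delta_0>C$, so $Y$ is finite by Lemma \ref{Local}(iv). If $m=0$ then $|Y|\le1$
by Lemma \ref{Local}(ii). If the height is $0$ there is only one point. In the remaining
cases, delete the items with a single option and adjust $b$. Take $\rho$ small and $\delta_0$
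large enough for the statement to hold, with $\eps/2$, a constant $K'$ and separation
$\delta_0/2$, for all systems that come earlier in the induction.

We shall find constants $2\le M_1\le\dots\le M_{m+2}$ with the following property.
\begin{quote}
$(*)$ For every $\delta\ge\delta_0$ and every $\delta$-separated $Y\subseteq\cX$, there are an
index $i$ and an $M_i\delta$-separated set $Y'\subseteq Y$ with $|Y|\le M_i^{2m+\eps}|Y'|$.
\end{quote}
Applying $(*)$ repeatedly, until the separation exceeds $\Delta$ and one point is left, gives
$|Y|\le(M_{m+2}\Delta/\delta)^{2m+\eps}$, as required. Along with the $M_i$ we choose numbers
$1=\eta_1\ge\dots\ge\eta_{m+2}>0$, in the order $\eta_1,M_1,M_2,\eta_2,M_3,\eta_3,\dots$.

Take a maximal $M_1\delta$-separated subset of $Y$ and call its points {\em centers}. Partition
$Y$ into clusters, one for each center, so that each cluster contains its center and lies
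within $M_1\delta$ of it. Put $\gamma:=\beta\delta$, where $\beta\in(0,1)$ is a small constant
depending only on $S$, and take $\delta_0>q/\beta$.

\vskip.2cm\noindent{\em Clusters that are not $\gamma$-full.} Let $B$ have $\mu_P<\gamma$. From
each item $k$ with $S_k=P$ remove an option attaining $\mu_k$. The reduced system is $\rho$-flat
and has smaller height. At least half of the points $x\in B$ put total weight at most $2\gamma$
on the removed options, and so use them in at most $2\gamma+q$ items. For each such $x$, move
these items to a best remaining option at the prices of $x$. The resulting point $x'$ is
efficient at $\tau(x)$ in the reduced system, and $|\Gamma x'-b|=O(\gamma)$.

Give the reduced system the target $\Gamma x'$ of one of these points, and for each $x$ let
$x''$ be optimal for it at $\tau(x)$. By Lemma \ref{Local}(ii), $\dist(x,x'')=O(\gamma)$ with a
constant depending only on $S$. Choose $\beta$ so that this distance is at most $\delta/4$. Then
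the points $x''$ are $\delta/2$-separated and have diameter at most $3M_1\delta$. By induction,
\begin{equation}\label{Light}
|B|\ \le\ 2K'(6M_1)^{2m+\eps/2}\ =:\ K_0M_1^{2m+\eps/2}\ ,
\end{equation}
where $K_0$ does not depend on $M_1$.

\vskip.2cm\noindent{\em Clusters that are $\gamma$-full.} For such a cluster $B$ and
$i=1,\dots,m+2$, consider the vectors $\hat h_B(\tau(x))$ for those $x\in Y$ within $3M_i\delta$
of the center of $B$. Let $p_i$ be the largest number of them that have volume at least $\eta_i$.
Since $h_B$ is affine on $\R^m$, we have $1\le p_1\le\dots\le p_{m+2}\le m+1$. So
$p_i=p_{i+1}=:p$ for some $i\le m+1$. Choose such an $i$ and call $(i,p)$ the {\em class} of $B$.
Let $T_B$ consist of $p$ parameters attaining $p_i$, and let $W_B$ be the span of the
corresponding vectors. As $p_{i+1}=p$, the vector $\hat h_B(\tau(x))$ is within
$\eta_{i+1}/\eta_i$ of $W_B$ for every $x\in Y$ within $3M_{i+1}\delta$ of the center of $B$.

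Fix a class $(i,p)$ and a point $x^0\in Y$. Let $\cB$ be the family of clusters of this class
whose centers are within $M_{i+1}\delta$ of $x^0$. Their members are within $2M_{i+1}\delta$ of
$x^0$, and within $3M_{i+1}\delta$ of each of these centers. By Lemma \ref{Local}(iii), the
clusters are admissible for $J(x^0,2M_{i+1}\delta)$, with $R:=4qM_{i+1}/\beta$. Put
$\rho_i:=\rho(S,m,\eta_i,R)$ as in Lemma \ref{Piercing}, define $\eta_{i+1}:=\rho_i\eta_i$, and
require $\rho\le\rho_i$. Then that lemma applies. It gives $O(M_{i+1}^{2j})$ affine subspaces of
codimension $j$, where $1\le j\le m$ and the constant is independent of $M_{i+1}$.

For $B\in\cB$ choose a parameter in $\conv(T_B\cup\tau(B))$ that lies on one of these subspaces,
and let $x_B$ be optimal at it. By Lemma \ref{Local}(v), $x_B$ is within $3CM_i\delta$ of the center
of $B$. So the set of all $x_B$ has diameter at most $8CM_{i+1}\delta$. Restricting $\Omega$ to one
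subspace gives a $\rho$-flat system with $m-j$ parameters. By induction, a maximal $\delta$-separated
set among the $x_B$ belonging to this subspace has at most $K'(8CM_{i+1})^{2(m-j)+\eps/2}$ points.
Every member of the corresponding clusters is within $5CM_i\delta$ of one of these points. By Lemma
\ref{Local}(iv), each point accounts for at most $(5C^2M_i)^q$ members. Summing over the subspaces,
\begin{equation}\label{Heavy}
\sum_{B\in\cB}|B|\ \le\ K_iM_{i+1}^{2m+\eps/2}\ ,
\end{equation}
where $K_i$ depends on $M_i$ and $\eta_i$ but not on $M_{i+1}$.

\vskip.2cm
Count the clusters that are not full as one more class, so that there are at most
$\omega:=(m+1)^2+1$ classes. Choose the constants successively so that
$\omega K_i\le M_{i+1}^{\eps/2}$ for $i=0,\dots,m+1$. The clusters of some class contain at least
$|Y|/\omega$ points. If they are not full, let $Y'$ be the set of their centers and use
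\eqref{Light}. If their class is $(i,p)$, let $Y'$ be a maximal $M_{i+1}\delta$-separated set of
their centers and use \eqref{Heavy} for each $x^0\in Y'$. In both cases $(*)$ follows.
\end{proof}

\noindent{\bf Lemma \ref{Key}.}
{\em For every $S$, $m$ and $\eps>0$ there are $\rho>0$ and $K$ such that every $\rho$-flat choice
system with $n$ items and $m$ parameters has $|\cZ|\le Kn^{2m+\eps}$.}

\begin{proof}
By Lemma \ref{Packing}, a maximal $\delta_0$-separated subset of $\cX$ has $O(n^{2m+\eps})$ points.
By Lemma \ref{Local}(vi), every element of $\cZ$ is within $\delta_0+C$ of one of them. By Lemma
\ref{Local}(iii), at most $|S|^{2q(\delta_0+C)}$ elements of $\cZ$ are this close to a given point.
\end{proof}

We turn to Theorem \ref{Main}, for which we use three known results.

\begin{proposition}[Hemmecke, Onn and Romanchuk \cite{HOR}]\label{Cubic}
For fixed $A$, a linear objective can be maximized over the integer points of $A^{(n)}x=b$,
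$l\le x\le u$, with a number of arithmetic operations that is $O(n^3)$ times the binary length of
the input.
\end{proposition}

\begin{proposition}[Goemans, see \cite{Rad}]\label{Goemans}
Let $u\in\R^p$, $p\geq2$. A sequence of positive numbers of the form $uv$ with $v\in\{0,\pm1\}^p$,
each at most half of the previous one, has length $O(p\log p)$.
\end{proposition}

\begin{proposition}[Maclagan \cite{Mac}]\label{Antichain}
In every infinite sequence of monomial ideals of a polynomial ring in finitely many variables, some
member is contained in another.
\end{proposition}

The next lemma removes the flatness assumption. A {\em multiple-choice program} has $n$ items with at
most $\nu$ options each. Every option has a {\em label} in $S$ and a {\em weight} in $\Z^d$, and
options of one item may share a label. A selection picks one option for each item so that the labels
sum to $b$. Let $Q$ be the convex hull of the total weights of the selections, let $L$ be the largest
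binary length of an entry of a weight, and put $N:=\nu n$.

\begin{lemma}\label{Choice}
For fixed $S$ and $d$, the polytope $Q$ of a multiple-choice program has $O(N^{4d-3}L^{d-1})$ vertices,
and also $O(N^{d^2+3d})$ vertices. A list of selections whose weights include all vertices of $Q$ can be
computed in time $O((NL)^{\kappa'd})$, where $\kappa'$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume $d,N\ge2$. Put $L':=L+\log_2N$. Take a rational $\rho$ for Lemma \ref{Key} with $m=d-1$
and $\eps=1/2$.

Let $F$ be the set of differences between the weights of two options of one item, including $0$. Take the
coordinate hyperplanes of $\R^d$ and the hyperplanes orthogonal to the nonzero vectors of $F-F$. Their
number is $H\le\nu^4n^2+d$. The barycentric subdivision of this arrangement has one simplicial cone for
each complete flag of faces. A flag is determined by $d-1$ hyperplanes, which give the spans of its faces,
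and $d$ signs. So there are $O(H^{d-1})$ cones, and each has integer generators $z_1,\dots,z_d$ of binary
length $O(L')$.

Fix one cone, and for $\tau\in\R^{d-1}$ with positive entries put
$\lambda(\tau):=\tau_1z_1+\dots+\tau_{d-1}z_{d-1}+z_d$. Give an option of weight $w$ the payoff
$\lambda(\tau)w$. For $e\in F-F$, no two of the integers $z_ie$ have opposite signs. Hence among the options
of an item with a given label, one is best for all $\tau$. Keep only this one, and identify it with its
label. A {\em cell} is a product of $d-1$ intervals of the form $[(1+\rho/2)^l,(1+\rho/2)^{l+1}]$ with
$l\in\Z$. On a cell, each swap function is either identically zero, or has constant sign and varies by a
factor of at most $1+\rho/2$. Number the elements of $S$ by $\iota:S\to\{1,\dots,|S|\}$, and add
$\xi\,k\,\iota(a)$ to the payoff of option $a$ of item $k$. This adds a nonzero constant to every swap
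function. For small $\xi>0$ we obtain a $\rho$-flat choice system on the cell.

Let $v$ be a vertex of $Q$. Its normal cone meets one of our simplicial cones in a cone of dimension $d$.
Use coordinates with respect to $z_1,\dots,z_d$. The extreme rays of the intersection have generators
whose entries are, up to sign, $(d-1)\times(d-1)$ minors of its defining inequalities. The sum $\theta$
of $d$ independent generators is an interior point, with integer entries between $1$ and $2^{O(L')}$. At
$\tau:=(\theta_1,\dots,\theta_{d-1})/\theta_d$, the selections of weight $v$ beat all others by at least
$1/\theta_d$ before the perturbation. This $\tau$ lies in one of $O(L'^{\,d-1})$ cells known in advance.
We can choose one $\xi$, of binary length $O(L')$, so that the systems on all these cells are $\rho$-flat
and the best selections at $\tau$ still have weight $v$. Thus $v$ is the weight of an element of $\cZ$ for
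one of these cells. By Lemma \ref{Key}, the number of vertices is
$$O\big(H^{d-1}\,L'^{\,d-1}\,n^{2(d-1)+1/2}\big)\ =\ O(N^{4d-3}L^{d-1})\ .$$

For the second bound, note that each row in the above minors is a unit vector or the difference of two
total weights. By multilinearity, each minor is a combination, with coefficients $0,\pm1$, of $O(N^{d-1})$
numbers that depend only on the cone. By Proposition \ref{Goemans}, the nonzero absolute values of the minors
lie in $O(N^{d-1}\log N)$ intervals of the form $[2^l,2^{l+1})$. The same then holds for the entries of
$\theta$, which are sums of $d$ such absolute values. So only $O((N^{d-1}\log N)^d)$ cells are needed in each
cone, and there are $O(N^{d^2+3d})$ vertices.

It remains to list $\cZ$ for a given cell $\Omega$. A first element is found, or infeasibility is detected,
by Proposition \ref{Cubic}, since a choice system is an $n$-fold system with a matrix depending only on $S$.
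The closed sets on which the individual selections are best cover the connected set $\Omega$. Two selections
that are best at the same $\tau$ are within $2C$ by Lemma \ref{Local}(vi). So, by Lemma \ref{Local}(iii), we
reach all of $\cZ$ by repeatedly testing the boundedly many selections that agree with a known $x\in\cZ$
outside $J(x,2C)$.

To test a selection $x$, let $C'$ bound the size of a minimal zero-sum multiset of vectors in $S-S$. This is
finite by Dickson's lemma. If $x$ is not best at $\tau$, split its difference from a better selection into
minimal zero-sum parts. One part improves $x$ and changes at most $C'$ items. Any item of this part outside
$J(x,C')$, defined as in the proof of Lemma \ref{Local}(iii), can be replaced by an unused item of $J(x,C')$
that precedes it in the relevant order, and the part remains improving. So $x$ is best at $\tau$ if and only
if it is at least as good as all selections agreeing with it outside $J(x,C')$. Whether this holds for some
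$\tau\in\Omega$ is a linear program with boundedly many variables and constraints.
\end{proof}

The last step splits each brick into bounded pieces. This idea comes from the theory of atomic fibers
\cite{EHK,Mac}, and was applied to $n$-fold programs in \cite{CKLPP}.

\vskip.2cm\noindent{\bf Theorem \ref{Main}.}
{\em For fixed $d$ and $A$, convex $n$-fold maximization is solvable in oracle-time
$O(((n+\|b\|_1)L)^{\kappa d})$, and in oracle-time $O((nUL)^{\kappa d})$ given a bound $U$ on the variables,
with $\kappa$ absolute. The number of vertices of $Q$ is both $O((nU)^{4d-3}L^{d-1})$ and
$O((nU)^{d^2+3d})$.}

\begin{proof}
First let $U$ be given. For $\beta\in\Z^{s+t}$ define the finite {\em fiber}
$$F(\beta)\ :=\ \{(x,x')\in\N^{2t}:\ (A_2x,\ x+x')=\beta\}\ .$$
Call a nonempty fiber with $\beta\ne0$ an {\em atom} if it is not of the form $F(\beta')+F(\beta-\beta')$ with
$\beta'\ne0,\beta$. Such a decomposition holds exactly when every point of $F(\beta)$ dominates a point of
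$F(\beta')$, that is, when the monomial ideal generated by $F(\beta)$ is contained in the one generated by
$F(\beta')$. By Proposition \ref{Antichain} there are finitely many atoms, and they depend only on $A$.

Brick $k$, together with its slack vector, ranges over $F(b^k,U,\dots,U)$. If this fiber is empty, the problem
is infeasible. Otherwise it is a Minkowski sum of at most $tU$ atoms, since all its points have coordinate sum
$tU$. We find the atoms one at a time. An atom fails to split off $F(\beta)$ exactly when some point of
$F(\beta)$ is smaller than each point of the atom in at least one coordinate. This is decided by boundedly many
integer programs in $2t$ variables, using Lenstra's algorithm \cite{Len}.

Make each atom of brick $k$ an item, with its points $(x,x')$ as options. The label of such an option is $A_1x$
and its weight is $(w_1^kx,\dots,w_d^kx)$, where $w_i^k$ is the part of $w_i$ belonging to brick $k$. This is a
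multiple-choice program with at most $ntU$ items, in which $S$ and $\nu$ depend only on $A$. Adding up the chosen
options within each brick maps the selections onto the feasible points of the $n$-fold system and preserves
weights. So the two polytopes $Q$ coincide, and Lemma \ref{Choice} gives both vertex bounds and a list of feasible
points whose images include all vertices. One pass through the list with the comparison oracle finds an optimal
point.

If $U$ is not given, use linear programming to test whether $\{x\ge0:A^{(n)}x=b\}$ is empty or unbounded, and
otherwise to compute its largest coordinate. It suffices to show that this coordinate is $O(\|b\|_1)$. Let $x$ be
a vertex. If the columns of $A_2$ on the support of $x^k$ are dependent, choose a nonzero $v^k$ in the kernel of
$A_2$ whose support lies in that of $x^k$. As $x$ is a vertex, the vectors $A_1v^k$ are linearly independent, so
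there are at most $r$ such bricks. Every other brick is determined by its support and $b^k$, and has norm
$O(\|b^k\|_1)$. The exceptional bricks then solve a system whose columns are independent columns of $A^{(r)}$ and
whose right-hand side has norm $O(\|b\|_1)$. So they too have norm $O(\|b\|_1)$.
\end{proof}

The function $c$ enters only in the final pass. The same list therefore serves for every convex, or quasiconvex,
function of $w_1x,\dots,w_dx$. Explicit upper bounds on the variables are also covered, since they can be written
with slack variables inside the bricks.

\section{Applications}\label{Applications}

We return to the three families of problems treated in \cite{DHORW}, and use the $n$-fold models given there.

\subsection{Multiway transportation problems}\label{App1}

Regard a $p\times q\times n$ table as $n$ bricks, one for each $p\times q$ layer. The line-sums across the layers
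are given by $A_1=I_{pq}$, and those within a layer by the incidence matrix $A_2$ of $K_{p,q}$. No entry exceeds
the largest line-sum, so Corollary \ref{Threeway} follows from Theorem \ref{Main}. The same argument applies in any
dimension: margins that sum over the layers go into $A_1$, and the others into $A_2$.

\begin{corollary}
Fix $d$, the sides $m_1,\dots,m_{k-1}$, and a nonempty family of supports of margins. A convex function of $d$
linear forms can be maximized over the nonnegative integer $m_1\times\dots\times m_{k-1}\times n$ tables with given
margins on these supports, each at most $U$, in oracle-time $O((nUL)^{\kappa d})$. For $0/1$ tables the time is
$O((nL)^{\kappa d})$.
\end{corollary}

For $3\times m\times n$ tables with polynomially bounded line-sums, the exponent of $n$ thus drops from
$d\cdot\Omega(2^m)$ to $O(d)$.

\subsection{Packing problems}\label{App2}

Suppose that given numbers of items of $t$ types, with positive integer sizes $v_1,\dots,v_t$, must be placed in
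$n$ bins, and that putting an item of a given type in a given bin has a utility vector in $\Z^d$. Add a filler
type of size $1$ and utility $0$. The bins are then the bricks of an $n$-fold system with $A_1=I_{t+1}$ and
$A_2=(v_1,\dots,v_t,1)$, and the variables are bounded by the capacities.

\begin{corollary}
For fixed $d$, $t$ and $v_1,\dots,v_t$, a packing into $n$ bins of capacities at most $U$ that maximizes a convex
function of the total utility can be found in oracle-time $O((nUL)^{\kappa d})$.
\end{corollary}

\subsection{Partitioning and parametric programming}\label{App3}

Let $n$ items be divided among $p$ players, each of whom must receive a prescribed number of items, and let giving
item $i$ to player $h$ have utility $w_{h,i}\in\Z^d$. This is a multiple-choice program whose labels are the unit
vectors of $\Z^p$. Its polytope can have $\Theta(n^p)$ edge-directions, so the zonotope method of \cite{DHORW,OR}
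has exponent about $p(d-1)$. Lemma \ref{Choice} removes $p$ from the exponent.

\begin{corollary}
For fixed $d$ and $p$, the convex hull of the total utilities of all such partitions has $O(n^{4d-3}L^{d-1})$
vertices, and a convex function of the total utility can be maximized in oracle-time $O((nL)^{\kappa d})$.
\end{corollary}

This improves on the known bounds when there are many players and few criteria. It does not do so for minimal
variance clustering, where the number of linear forms itself grows with $p$.

Finally, a $0/1$ program with $r$ equations is a multiple-choice program in which the two labels of an item are $0$
and the corresponding column. Carstensen \cite{Car} showed that, with unrestricted constraints, parametric $0/1$
programs can have superpolynomially many breakpoints. Taking $d=2$ in Lemma \ref{Choice} gives one polynomial for
all systems with boundedly many equations and bounded coefficients.

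\begin{corollary}
Fix $r$ and $\Delta$. Let $M\in\Z^{r\times n}$ have entries of absolute value at most $\Delta$, and let
$b\in\Z^r$ and $w_1,w_2\in\Z^n$. Then the function
$$\lambda\ \longmapsto\ \max\{(w_1+\lambda w_2)x:\ Mx=b,\ x\in\{0,1\}^n\}$$
has $O(\min\{n^5L,\ n^{10}\})$ breakpoints.
\end{corollary}

\end{document}
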